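\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bnabla}{\overline{\nabla}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\title{On the stability of minimal submanifolds in pinched manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

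\begin{abstract}
In a closed simply connected $n$-manifold with sectional curvatures in $[\delta,1]$, we show that every stationary $k$-varifold has index at least $(n-k)-C(1-\delta)\sqrt{n(n-k)}$, where $C$ is an absolute constant. In particular, a pinching of $1-c/\sqrt n$ excludes stable minimal submanifolds of all dimensions. In contrast, no pinching $\delta<1$ excludes stable free boundary minimal submanifolds from simply connected manifolds with strictly $3$-convex boundary.
\end{abstract}

\maketitle

\section*{Introduction}

A minimal submanifold is a critical point of the volume. Its \emph{Morse index} counts the independent deformations that decrease the volume to second order, and it is \emph{stable} if there are none. Simons \cite{Simons} proved that a closed $k$-dimensional minimal submanifold of the round $n$-sphere has index at least $n-k$, and Lawson and Simons \cite{LS} showed that the round sphere carries no stable varifolds. They conjectured that stable minimal submanifolds are absent from every closed, simply connected, strictly $\frac14$-pinched manifold. Throughout this paper, \emph{$\delta$-pinched} means that all sectional curvatures lie in $[\delta,1]$.

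Most results in this direction restrict either the submanifold or the metric. They cover minimal two-spheres \cite{Aminov,MM}, ambient manifolds that are Euclidean hypersurfaces \cite{HuWei,ShenXu}, and metrics conformal to the round one \cite{Chen,FT}. De Carvalho, Santos and Trinca \cite{CST} treated free boundary minimal submanifolds of conformally Euclidean domains. Without such restrictions, Howard and Wei \cite{HowardWei} proved the conjecture for metrics $C^2$-close to the round one, and Howard \cite{Howard} proved it with $\frac14$ replaced by constants $\delta(n,k)<1$, which tend to $1$ as $n\to\infty$. The constant $0.77$ is claimed in \cite[Theorem 1]{ShenXu}, but Franz and Trinca \cite[Section 1.1]{FT} report that they could not verify a step of its proof. We neither use nor recover that claim.

Our main result extends Simons' index bound to arbitrary pinched metrics and to arbitrary varifolds.

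\begin{theo}\label{A}
There is an absolute constant $C$ with the following property. Let $M$ be a closed, simply connected, $\delta$-pinched manifold of dimension $n$, and let $1\le k\le n-1$. Then every non-zero stationary $k$-varifold $V$ in $M$ satisfies
\[
\ind(V)\ \ge\ (n-k)-C(1-\delta)\sqrt{n(n-k)}.
\]
The same bound holds for the Morse index of every closed immersed $k$-dimensional minimal submanifold of $M$.
\end{theo}

As a consequence, we obtain:

\begin{cor}\label{B}
With $M$ and $C$ as in Theorem \ref{A}, the following hold.
\begin{enumerate}
\item[(i)] Every stable minimal submanifold, current or varifold in $M$ has codimension at most $C^2(1-\delta)^2n$.
\item[(ii)] If $\delta>1-\frac{1}{C\sqrt n}$, then $M$ contains no closed stable minimal submanifold, stable current or stable varifold of any dimension $1\le k\le n-1$.
\end{enumerate}
\end{cor}

\begin{remark*}
For $\delta=1$, Theorem \ref{A} is Simons' bound, which is attained by equators. Simple connectivity is necessary, because $\R\mathbb P^k$ is stable in $\R\mathbb P^n$.
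\end{remark*}

\begin{remark*}
Corollary \ref{B} falls short of the Lawson--Simons conjecture. In small codimension it does not give a pinching constant independent of $n$, and we do not know whether one exists.
\end{remark*}

Small codimension is the hard case, for the following reason. As in \cite{CST,FT,LS,Simons}, we trace the second variation over a family of vector fields. Ours come from the almost flat connection of Ruh \cite{Ruh} (cf.\ \cite{GKR}), which Okayasu \cite{Okayasu} applied to harmonic maps. The trace equals $-k(n-k)$, up to an error that consists of about $k^2$ terms of size $1-\delta$. Estimating them one at a time requires $1-\delta$ to be at most of order $(n-k)/k$, hence of order $1/n$ in bounded codimension. The error is close to a function with mean zero on $M$, and we need to know that its mean along the submanifold is small as well. But the submanifold is a null set, and pinching gives no control on the derivatives of the curvature.

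The new ingredient, Proposition \ref{key}, provides this comparison. We transport the volume of $M$ optimally onto the varifold. Stationarity prevents the transport map from contracting many directions at once. Pulling back by this map and applying the divergence theorem, we bound the error by the $2\times2$ minors of its differential, and these have a sign. Optimal transport onto submanifolds and varifolds has been used to prove isoperimetric inequalities \cite{BE,Castillon,Tsiamis,Wang}, and Serre \cite{Serre} applied it to divergence-free positive tensors. Those arguments rest on the Jacobian determinant; minors of lower order appear, for a different purpose, in \cite{ChangWang}.

It is asked in \cite{CST} which curvature and boundary conditions belong in a free boundary version of the conjecture. Recall that a boundary is \emph{strictly $p$-convex} if any $p$ of its principal curvatures have positive sum. Domains of the round sphere with such a boundary contain no stable free boundary minimal submanifold of dimension $k\le n-p$, and \cite{CST} extends this to a class of conformally Euclidean domains. For $p\ge3$, we show that no pinching can replace these hypotheses, even in a fixed dimension.

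\begin{theo}\label{C}
Let $k\ge2$, let $n-k\ge4$ be even, and let $\delta<1$. There is a compact, simply connected, $\delta$-pinched $n$-manifold with strictly $3$-convex boundary that contains a strictly stable free boundary minimal submanifold diffeomorphic to $S^1\times D^{k-1}$.
\end{theo}

Section \ref{prelim} sets up the notation and recalls the facts we need about varifolds, the heat flow and optimal transport. Section \ref{second} computes the trace of the second variation, and Section \ref{transport} estimates its error term. Section \ref{proofs} contains the proofs of Theorem \ref{A}, Corollary \ref{B} and Theorem \ref{C}.

\section{Preliminaries}\label{prelim}

Let $(M,g)$ be a closed connected manifold of dimension $n\ge2$, with Levi-Civita connection $\nabla$ and normalized volume measure $\nu$. We write $q=n-k$. The letter $C$ denotes absolute constants, independent in particular of $n$ and $k$. The constants $C_M$ may depend on $(M,g)$; they occur only in terms that tend to zero.

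\subsection{Curvature and tensors}
We set $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, so that the sectional curvature of an orthonormal pair is $K(X,Y)=\ip{R(X,Y)Y}{X}$. For a tensor field $A$, let $\|A\|$ be the supremum of its values on unit vectors. By polarization, an algebraic curvature tensor with sectional curvatures in $[-\lambda,\lambda]$ has norm at most $C\lambda$. We identify symmetric $2$-tensors with endomorphisms, and denote by $A_+$ the positive part of $A$.

Let $T$ be a smooth section of $T^*M\otimes\Lambda^2T^*M$, written $T(X;Y,Z)$. Define
\[
dT(X,X';Y,Z)=(\nabla_XT)(X';Y,Z)-(\nabla_{X'}T)(X;Y,Z).
\]
For a subspace $\xi\subset T_xM$ with orthonormal basis $\{e_i\}$, put
\[
\tau_T(\xi)=\sum_{i,j}dT(e_i,e_j;e_i,e_j),\qquad \tau_T(x)=\tau_T(T_xM).
\]
The terms with $i=j$ vanish. The function $\tau_T(x)$ is twice the divergence of the $1$-form $X\mapsto\sum_jT(e_j;X,e_j)$, so
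\begin{equation}\label{meanzero}
\int_M\tau_T\,d\nu=0.
\end{equation}

\subsection{Varifolds}
A \emph{$k$-varifold} $V$ is a finite Radon measure on the bundle of $k$-planes $\xi\subset T_xM$. We always normalize it to have mass one, and denote its projection to $M$ by $\mu$. It is \emph{stationary} if $\int\divv_\xi X\,dV=0$ for every smooth vector field $X$. In this case, the second derivative of the mass along the flow of $X$ is (cf.\ \cite{LS})
\begin{multline}\label{Q}
Q_V(X,X)=\int\Big((\divv_\xi X)^2-\sum_{i,j=1}^k\ip{\nabla_{e_i}X}{e_j}\ip{\nabla_{e_j}X}{e_i}\\
+\sum_{i=1}^k|(\nabla_{e_i}X)^\perp|^2-\sum_{i=1}^k\ip{R(X,e_i)e_i}{X}\Big)dV,
\end{multline}
where $e_1,\dots,e_k$ is an orthonormal basis of $\xi$. The \emph{index} $\ind(V)$ is the supremum of the dimensions of the spaces of vector fields on which $Q_V$ is negative definite, and $V$ is \emph{stable} if $\ind(V)=0$. A current of finite mass is stationary, or stable, when its associated varifold is.

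If $V$ comes from a closed immersed minimal submanifold $\Sigma$, then $Q_V(X,X)$ is, up to normalization, the usual second variation of $\Sigma$ in the direction $X^\perp$. Thus the Morse index of $\Sigma$ is at least $\ind(V)$.

\subsection{The heat flow}
Let $e^{t\Delta}$ be the heat semigroup of the connection Laplacian on tensors. It contracts the $L^1$ and $L^\infty$ norms, commutes with traces and with multiplication by $g$, and preserves non-negative symmetric $2$-tensors.

\begin{lemma}\label{heat}
Let $0<t\le1$, let $A$ be a measure with values in symmetric $2$-tensors, and let $\psi$ be a Lipschitz function with distributional Hessian $D^2\psi$. Then
\begin{align*}
\|\divv e^{t\Delta}A-e^{t\Delta}\divv A\|_{L^1}&\le C_M\sqrt t\,|A|(M),\\
\|\nabla^2e^{t\Delta}\psi-e^{t\Delta}D^2\psi\|_{L^\infty}&\le C_M\sqrt t\,\Lip(\psi).
\end{align*}
\end{lemma}

\begin{proof}
Put $A_t=e^{t\Delta}A$ and $\psi_t=e^{t\Delta}\psi$. The Ricci identities give
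\[
(\partial_t-\Delta)\divv A_t=R*\nabla A_t+\nabla R*A_t,\qquad
(\partial_t-\Delta)\nabla^2\psi_t=R*\nabla^2\psi_t+\nabla R*\nabla\psi_t .
\]
By the standard gradient estimates for the heat flow, the first right-hand side is at most $C_Mt^{-1/2}|A|(M)$ in $L^1$, and the second is at most $C_Mt^{-1/2}\Lip(\psi)$ in $L^\infty$. Apply Duhamel's formula on $[s,t]$ and let $s\to0$.
\end{proof}

\subsection{Optimal transport}
We use McCann's theorem in the following form.

\begin{proposition}[{\cite{McCann}; cf.\ \cite{CMS}}]\label{mccann}
Let $\rho\nu$ be a probability measure on $M$. There are functions $\psi,\chi$ with Lipschitz constant at most $\operatorname{diam}M$ such that
\[
\psi(x)=\max_y\big(-\chi(y)-\tfrac12d(x,y)^2\big),\qquad
\chi(y)=\max_x\big(-\psi(x)-\tfrac12d(x,y)^2\big),
\]
and such that $f(x)=\exp_x\nabla\psi(x)$ pushes $\nu$ forward to $\rho\nu$. For almost every $x$, the geodesic $\exp_x(t\nabla\psi(x))$, $t\in[0,1]$, is minimizing, and $\psi(x)+\chi(f(x))+\frac12d(x,f(x))^2=0$.
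\end{proposition}

Suppose that $K\ge0$. Then $\nabla^2(\frac12d(\cdot,y)^2)\le g$ in the barrier sense, so $\psi$ is semiconvex with $D^2\psi\ge-g$. By the Alexandrov--Bangert theorem \cite{Bangert}, $\psi$ has a second order expansion almost everywhere. Its pointwise Hessian $\nabla^2\psi$ is the density of the absolutely continuous part of $D^2\psi$, and the singular part of $D^2\psi$ is non-negative. The same holds for $\chi$.

\section{The second variation along an almost parallel frame}\label{second}

In this section $M$ is simply connected and $\delta$-pinched, and $\eps=1-\delta$. Consider the bundle $E=TM\oplus\R\e$, where $\e$ has unit length, with the metric connection
\[
\bnabla_XY=\nabla_XY-\ip XY\e,\qquad \bnabla_X\e=X.
\]
Its curvature is given by $\overline R(X,Y)\e=0$ and
\[
\overline R(X,Y)Z=R(X,Y)Z-\ip YZX+\ip XZY,
\]
so $\|\overline R\|\le C\eps$. The following lemma goes back to \cite{GKR,Ruh}. We include a proof, since it is essential that the constants do not depend on $n$.

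\begin{lemma}\label{frame}
There is an absolute constant $\eps_0\in(0,\frac1{10}]$ such that, if $\eps\le\eps_0$, there is a smooth bundle isometry $\sigma:M\times\R^{n+1}\to E$ with $\|\bnabla\sigma\|\le C\eps$.
\end{lemma}

\begin{proof}
By Klingenberg's theorem, the injectivity radius is at least $\pi$. If $p,p'$ realize the diameter, then $M=B_2(p)\cup B_2(p')$ by Berger's covering lemma, because $\pi/(2\sqrt\delta)<2$. See \cite[Chapter 13]{doCarmo} for both facts.

Define $\sigma_1$ on $B_3(p)$ by $\bnabla$-parallel transport of an isometry $\R^{n+1}\to E_p$ along radial geodesics. Let $\gamma:[0,1]\to M$ be such a geodesic, and let $J$ be the Jacobi field with $J(0)=0$ and $J(1)=X$. Then $\bnabla_X\sigma_1$ is the integral of $\overline R(\gamma',J)\sigma_1$ along $\gamma$, transported to the endpoint. Rauch's theorem gives $|J(t)|\le|J'(0)|\le(3/\sin3)|X|$, so $\|\bnabla\sigma_1\|\le C\eps$. Define $\sigma_2$ on $B_3(p')$ in the same way.

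Both frames are defined on the annulus $\{2\le d(p,\cdot)\le\frac52\}$. Since $\exp_p$ does not increase lengths, any two points of this annulus are joined within it by a path of length at most $C$. Hence $\sigma_2^{-1}\sigma_1$ varies there by at most $C\eps$ in operator norm. After composing $\sigma_2$ with a constant orthogonal matrix, we have $\|\sigma_1-\sigma_2\|\le C\eps$ on the annulus.

Let $\theta$ be a smooth cutoff with $|\nabla\theta|\le C$, equal to $1$ near $\overline B_2(p)$ and supported in $B_{5/2}(p)$. Then $\sigma_0=\theta\sigma_1+(1-\theta)\sigma_2$ is defined on all of $M$, and
\[
\|\bnabla\sigma_0\|+\|\sigma_0^*\sigma_0-I\|\le C\eps .
\]
Take $\sigma=\sigma_0(\sigma_0^*\sigma_0)^{-1/2}$. For $\eps_0$ small, differentiating the binomial series gives the required bound.
\end{proof}

Assume from now on that $\eps\le\eps_0$. Put $B_X=(\bnabla_X\sigma)\sigma^{-1}$, a skew-symmetric endomorphism of $E$, so that $\|B\|\le C\eps$. For tangent vectors $X,Y,Z$, set
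\[
T(X;Y,Z)=\ip{B_XY}{Z}.
\]
For $v\in\R^{n+1}$, let $X_v$ be the $TM$-component of $\sigma(v)$. On the round sphere, these are the vector fields used by Simons.

\begin{lemma}\label{trace}
We have $\|T\|+\|dT\|\le C\eps$. If $V$ is a stationary $k$-varifold and $v_0,\dots,v_n$ is an orthonormal basis of $\R^{n+1}$, then
\begin{equation}\label{traceineq}
\sum_{a=0}^nQ_V(X_{v_a},X_{v_a})\le\int\tau_T(\xi)\,dV-kq(1-C\eps).
\end{equation}
Moreover, $Q_V(X_v,X_v)\ge-k(1+C\eps^2)|v|^2$ for all $v\in\R^{n+1}$.
\end{lemma}

\begin{proof}
We compute at a point, with vector fields whose Levi-Civita derivatives vanish there. Differentiating $\bnabla_X\sigma=B_X\sigma$ gives
\[
\bnabla_XB_{X'}-\bnabla_{X'}B_X=\overline R(X,X')+[B_X,B_{X'}].
\]
Since $\bnabla_XY=-\ip XY\e$ at the point, we also have
\[
(\nabla_XT)(X';Y,Z)=\ip{(\bnabla_XB_{X'})Y}{Z}-\ip XY\ip{B_{X'}\e}{Z}-\ip XZ\ip{B_{X'}Y}{\e}.
\]
These two identities give $\|dT\|\le\|\overline R\|+2\|B\|^2+4\|B\|\le C\eps$.

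Let $e_1,\dots,e_n$ be an orthonormal basis whose first $k$ vectors span $\xi$. Put $w_{ij}=B_{e_i}e_j+\delta_{ij}\e$ and $K_{ij}=K(e_i,e_j)$. For $i\ne j$, the same identities yield
\begin{align*}
dT(e_i,e_j;e_i,e_j)&=1-K_{ij}+\ip{B_{e_i}e_i}{B_{e_j}e_j}-\ip{B_{e_i}e_j}{B_{e_j}e_i}+\ip{B_{e_i}e_i+B_{e_j}e_j}{\e}\\
&=\ip{w_{ii}}{w_{jj}}-\ip{w_{ij}}{w_{ji}}-K_{ij}.
\end{align*}
On the other hand, the definition of $\bnabla$ gives
\begin{equation}\label{dX}
\ip{\nabla_{e_i}X_v}{e_j}=-\ip{\sigma(v)}{w_{ij}}.
\end{equation}
The vectors $\sigma(v_a)$ form an orthonormal basis of $E$. Therefore the sum over $a$ of the integrand in \eqref{Q} is
\begin{multline*}
\sum_{\substack{i,j\le k\\ i\ne j}}\big(\ip{w_{ii}}{w_{jj}}-\ip{w_{ij}}{w_{ji}}\big)+\sum_{i\le k<r}|w_{ir}|^2-\sum_{i\le k}\Ric(e_i,e_i)\\
=\tau_T(\xi)+\sum_{i\le k<r}\big(|B_{e_i}e_r|^2-K_{ir}\big).
\end{multline*}
This proves \eqref{traceineq}.

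Finally, let $|v|=1$. By \eqref{dX}, the matrix $b=(\ip{\nabla_{e_i}X_v}{e_j})_{i,j\le k}$ is a multiple of the identity plus a matrix of operator norm at most $\|B\|$. Splitting off its trace, we get $\tr(b^2)\le|b|^2\le(\tr b)^2+k\|B\|^2$. The curvature term in \eqref{Q} is at least $-k$, and the last claim follows.
\end{proof}

\section{Transporting the volume onto a stationary varifold}\label{transport}

In this section we assume only that $\frac12\le K\le1$, so that $\operatorname{diam}M<5$. Our goal is the following estimate, which involves no derivative of $dT$ or of the curvature.

\begin{proposition}\label{key}
For every stationary $k$-varifold $V$ of mass one and every smooth section $T$ of $T^*M\otimes\Lambda^2T^*M$,
\[
\Big|\int\tau_T(\xi)\,dV\Big|\le Ck\sqrt{nq}\,\big(\|T\|+\|dT\|\big).
\]
\end{proposition}

The first step is the only one that uses stationarity.

\begin{lemma}\label{potential}
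Let $V$ be a stationary $k$-varifold of mass one, with $k>n/2$. There are smooth functions $\psi_j$ with $|\nabla\psi_j|\le5$ and $\nabla^2\psi_j\ge-g$ such that $(\exp\nabla\psi_j)_\#\nu\to\mu$ weakly, and
\[
\int_M|\nabla\psi_j|^2d\nu\le\frac{17q}{n},\qquad
\int_M\tr(-\nabla^2\psi_j)_+\,d\nu\le3\sqrt{nq}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: smoothing the varifold.} Let $A$ be the tensor-valued measure given by $\ip Ah=\int\tr_\xi h\,dV$. Then $0\le A\le\mu g$, $\tr A=k\mu$ and $\divv A=0$. Write $e^{t\Delta}\mu=\rho\nu$ and $e^{t\Delta}A=\rho m\nu$. The function $\rho$ is smooth and positive, and the smooth tensor $m$ satisfies
\[
0\le m\le I,\qquad\tr m=k.
\]
As $t\to0$, we have $\rho\nu\to\mu$ weakly. By Lemma \ref{heat}, we may fix $t$ as small as we like with $\int|\divv(\rho m)|\,d\nu\le\frac15$.

Let $\psi,\chi,f$ be given by Proposition \ref{mccann}. The singular parts of $D^2\psi$ and $D^2\chi$ are non-negative, so
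\begin{equation}\label{ibp}
\int_M\Delta\psi\,d\nu\le0,\qquad
\int_M\ip{m}{\nabla^2\chi}\circ f\,d\nu=\int_M\ip{\rho m}{\nabla^2\chi}\,d\nu\le-\int_M\ip{\divv(\rho m)}{\nabla\chi}\,d\nu\le1 .
\end{equation}

\emph{Step 2: the second order condition.} Since $f_\#\nu$ is absolutely continuous, for almost every $x$ the function $\psi$ has a second order expansion at $x$, and $\chi$ has one at $f(x)$. Fix such an $x$ at which the last assertion of Proposition \ref{mccann} holds. Identify the tangent spaces along $\gamma(r)=\exp_x(r\nabla\psi(x))$, $r\in[0,1]$, by parallel transport.

Given vectors $X,Y$, let $J(r)=(1-r)X+rY$ and $\gamma_s(r)=\exp_{\gamma(r)}(sJ(r))$. The function
\[
s\longmapsto\psi(\gamma_s(0))+\chi(\gamma_s(1))+\frac12\int_0^1|\gamma_s'|^2dr
\]
is non-negative and vanishes at $s=0$. The second variation formula for the energy gives
\begin{equation}\label{secondorder}
\nabla^2\psi(X,X)+\nabla^2\chi(Y,Y)+|X-Y|^2\ge\int_0^1\ip{R(J,\gamma')\gamma'}{J}\,dr\ge0.
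\end{equation}
We apply this with $Y=m^{1/2}e_i$, where $m$ is evaluated at $f(x)$, and sum over an orthonormal basis $\{e_i\}$. We make two choices of $X$.

First take $X=Y$. Since $K\ge\frac12$ and $m\le I$, we obtain
\[
\ip m{\nabla^2\psi}+\ip m{\nabla^2\chi}\ge\tfrac12(k-1)|\nabla\psi|^2.
\]
The tensor $I-m$ is non-negative with trace $q$, and $\nabla^2\psi\ge-I$. Hence $\ip m{\nabla^2\psi}\le\Delta\psi+q$. As $k>n/2$ implies $k-1\ge n/4$, integration and \eqref{ibp} give
\begin{equation}\label{W2}
\int_M|\nabla\psi|^2d\nu\le\frac{8(q+1)}n\le\frac{16q}n.
\end{equation}

Next let $N=(-\nabla^2\psi)_+$, so that $0\le N\le I$, and take $X=(I+N)Y$. Diagonalizing $\nabla^2\psi$, we see that
\[
\nabla^2\psi(X,X)+|X-Y|^2=\ip{GY}{Y},\qquad\text{where }G=\nabla^2\psi-N^2-N^3\ge-3I.
\]
Thus \eqref{secondorder} gives
\[
0\le\ip mG+\ip m{\nabla^2\chi}\le\tr G+3q+\ip m{\nabla^2\chi}\le\Delta\psi-\tr N^2+3q+\ip m{\nabla^2\chi}.
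\]
By \eqref{ibp}, we have $\int\tr N^2\,d\nu\le3q+1\le4q$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{trN}
\int_M\tr N\,d\nu\le2\sqrt{nq}.
\end{equation}

\emph{Step 3: smoothing the potential.} By Lemma \ref{heat} and the inequality $D^2\psi\ge-g$, the function $\psi^s=(1+C_M\sqrt s)^{-1}e^{s\Delta}\psi$ satisfies $\nabla^2\psi^s\ge-g$ for a suitable $C_M$. Since $\Ric\ge0$, we have $|\nabla\psi^s|\le5$. As $s\to0$, we have $\nabla\psi^s\to\nabla\psi$ in $L^2$, so $(\exp\nabla\psi^s)_\#\nu\to\rho\nu$ weakly.

The heat flow of the singular part of $D^2\psi$ is non-negative, and the heat flow of its absolutely continuous part converges to $\nabla^2\psi$ in $L^1$. The function $H\mapsto\tr(-H)_+$ is Lipschitz and non-increasing in the symmetric tensor $H$. Using Lemma \ref{heat} again, we conclude that
\[
\limsup_{s\to0}\int_M\tr(-\nabla^2\psi^s)_+\,d\nu\le\int_M\tr N\,d\nu.
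\]
The lemma follows from \eqref{W2}, \eqref{trN} and a diagonal choice of $t$ and $s$.
\end{proof}

Lemma \ref{potential} controls only the directions in which the transport contracts. We now show that this is enough.

\begin{lemma}\label{pullback}
Let $\psi$ be a smooth function with $|\nabla\psi|\le5$ and $\nabla^2\psi\ge-g$, and let $f=\exp\nabla\psi$. Then
\[
\Big|\int_M\tau_T\circ f\,d\nu\Big|\le C\big(\|T\|+\|dT\|\big)\int_M\big(n\tr(-\nabla^2\psi)_++n^2|\nabla\psi|\big)\,d\nu .
\]
\end{lemma}

\begin{proof}
By scaling $T$, we may assume that $\|T\|+\|dT\|=1$. Put $\ell=|\nabla\psi|$, $S=I+\nabla^2\psi\ge0$ and $N=(I-S)_+$. Let $\Pi_x:T_xM\to T_{f(x)}M$ be parallel transport along $\gamma(r)=\exp_x(r\nabla\psi(x))$.

For $X\in T_xM$, we have $df(X)=J(1)$, where $J$ is the Jacobi field along $\gamma$ with $J(0)=X$ and $J'(0)=(S-I)X$. From $|J''|\le\ell^2|J|$ and $\ell\le5$, we get $|J|\le C(|X|+|SX|)$. The derivative $\nabla_X\Pi$ is the integral of $R(\gamma',J)$ along $\gamma$, composed with parallel transports. Consequently,
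\begin{equation}\label{jacobi}
|df(X)-\Pi SX|+\|\nabla_X\Pi\|\le C\ell\,(|X|+|SX|).
\end{equation}

Define a new section of $T^*M\otimes\Lambda^2T^*M$ by
\[
\widetilde T(X;Y,Z)=T(df(X);\Pi Y,\Pi Z).
\]
The tensor $\nabla df$ is symmetric, so it drops out of $d\widetilde T$. Thus $d\widetilde T(X,X';Y,Z)$ equals $dT(df(X),df(X');\Pi Y,\Pi Z)$ plus four terms, each of which is $T(df(X');(\nabla_X\Pi)Y,\Pi Z)$ up to sign and to the exchanges $X\leftrightarrow X'$ and $Y\leftrightarrow Z$.

Let $\{e_i\}$ be an orthonormal eigenbasis of $S$, with eigenvalues $s_i\ge0$. By \eqref{jacobi},
\[
\big|d\widetilde T(e_i,e_j;e_i,e_j)-s_is_j\,dT(\Pi e_i,\Pi e_j;\Pi e_i,\Pi e_j)\big|\le C\ell\,(1+s_i)(1+s_j).
\]
Sum over $i\ne j$, and put $U=\sum_{i\ne j}|s_is_j-1|$. Since
\[
\sum_{i\ne j}(1+s_i)(1+s_j)\le4n^2+2n\tr(S-I)_++U
\]
and $\ell\le5$, we obtain
\begin{equation}\label{compare}
|\tau_{\widetilde T}-\tau_T\circ f|\le C\big(U+n\tr(S-I)_++n^2\ell\big).
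\end{equation}

We integrate this inequality. By \eqref{meanzero}, the function $\tau_{\widetilde T}$ has mean zero. Since $\int\Delta\psi\,d\nu=0$, we have $\int\tr(S-I)_+\,d\nu=\int\tr N\,d\nu$. It remains to bound $U$, and here we use $S\ge0$. For $a,b\ge0$,
\[
|ab-1|=(ab-1)+2(1-ab)_+\le(ab-1)+2(1-a)_++2(1-b)_+ .
\]
Therefore
\[
U\le\sum_{i\ne j}(s_is_j-1)+4n\tr N=(\Delta\psi)^2-|\nabla^2\psi|^2+2(n-1)\Delta\psi+4n\tr N.
\]
Bochner's formula now gives
\[
\int_MU\,d\nu\le\int_M\big(\Ric(\nabla\psi,\nabla\psi)+4n\tr N\big)d\nu\le\int_M(5n\ell+4n\tr N)\,d\nu,
\]
and the lemma follows from \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $k\le n/2$, then $k\le\sqrt{nq}$, and the bound $|\tau_T(\xi)|\le k^2\|dT\|$ suffices. Suppose that $k>n/2$. Apply Lemma \ref{pullback} to the functions of Lemma \ref{potential}, and let $j\to\infty$. Since $\tau_T$ is continuous on $M$,
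\[
\Big|\int_M\tau_T\,d\mu\Big|\le Cn\sqrt{nq}\,\big(\|T\|+\|dT\|\big).
\]
For a $k$-plane $\xi\subset T_xM$, the sums defining $\tau_T(x)$ and $\tau_T(\xi)$ differ by at most $2nq$ terms. Hence $|\tau_T(x)-\tau_T(\xi)|\le2nq\|dT\|$. We conclude using $q\le\sqrt{nq}$ and $n<2k$.
\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{A} and Corollary \ref{B}]
If $\eps=1-\delta>\eps_0$, the asserted lower bound is non-positive as soon as $C\ge1/\eps_0$. Assume then that $\eps\le\eps_0$, and consider the quadratic form $v\mapsto Q_V(X_v,X_v)$ on $\R^{n+1}$. By Lemma \ref{trace} and Proposition \ref{key}, its trace is at most
\[
-kq+C\eps k\sqrt{nq}.
\]
By Lemma \ref{trace} again, each of its eigenvalues is at least $-k(1+C\eps^2)$. If $\iota$ is the number of negative eigenvalues, it follows that
\[
\iota\,(1+C\eps^2)\ge q-C\eps\sqrt{nq}.
\]
Enlarging $C$, we get $\iota\ge q-C\eps\sqrt{nq}$. The map $v\mapsto X_v$ is injective on the negative eigenspace, so $\ind(V)\ge\iota$. This proves Theorem \ref{A}.

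If $V$ is stable, then $q\le C\eps\sqrt{nq}$, that is, $q\le C^2\eps^2n$. This is impossible when $C^2\eps^2n<1$, which proves Corollary \ref{B}.
\end{proof}

For Theorem \ref{C}, we need the handle theorem of Sha \cite{Sha}. Let $\Omega$ be a compact domain with strictly $p$-convex boundary in a Riemannian manifold. Let $\D$ be an embedded disk of dimension at most $p-1$ that meets $\Omega$ exactly along $\partial\D$, and orthogonally to $\partial\Omega$. Then one can attach to $\Omega$ a handle with core $\D$, inside any neighbourhood of $\D$, so that the resulting domain has strictly $p$-convex boundary.

\begin{proof}[Proof of Theorem \ref{C}]
We first find a stable submanifold in a tube of constant curvature. We then kill the fundamental group of the tube with a handle so large that its curvature stays close to $1$.

\emph{Step 1: the tube.} For $t\in\R$ and $(y,z)\in\R^{k-1}\times\R^q$ with $|y|^2+|z|^2<1$, let
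\[
\Phi(t,y,z)=\big(\sqrt{1-|y|^2-|z|^2}\,e^{it},\,y,\,z\big)\in S^n,
\]
and pull back the round metric by $\Phi$. For $a>0$, let $\mathcal M_0$ be the quotient by the isometry $h(t,y,z)=(t+a,y,-z)$. We have $\Phi\circ h=\bar h\circ\Phi$ for an orthogonal matrix $\bar h$, which lies in $SO(n+1)$ because $q$ is even.

The domain $\Omega=\{|y|^2+|z|^2\le\frac14\}\subset\mathcal M_0$ is the tube of radius $\pi/6$ around a closed geodesic. Its boundary has principal curvatures $\sqrt3$, with multiplicity $n-2$, and $-1/\sqrt3$. In particular, it is strictly $3$-convex. The submanifold $\Sigma=\Omega\cap\{z=0\}\cong S^1\times D^{k-1}$ is totally geodesic and meets $\partial\Omega$ orthogonally. Its normal fields are the $\R^q$-valued maps with $X(t+a,y)=-X(t,y)$, and its second variation is
\[
\delta^2\Sigma(X,X)=\int_\Sigma\big(|\nabla X|^2-k|X|^2\big)-\sqrt3\int_{\partial\Sigma}|X|^2 .
\]
The trace inequality on the disks $\{t=\mathrm{const}\}$ bounds the boundary term by $\int_\Sigma(|\nabla^yX|^2+c_k|X|^2)$, where $\nabla^y$ is the gradient along these disks and $c_k$ does not depend on $a$. Wirtinger's inequality shows that the $t$-derivative contributes at least $(\pi/a)^2\int_\Sigma|X|^2$. Fix $a$ with $(\pi/a)^2>k+c_k$. Then $\Sigma$ is strictly stable.

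\emph{Step 2: the core of the handle.} Let $c(t)=(\cos\frac{\pi t}a,\sin\frac{\pi t}a,0,\dots,0)\in\R^q$, and let $\mathcal A\subset\mathcal M_0$ be the embedded annulus $\{(t,0,s\,c(t)):\frac12\le s\le\frac34\}/h$. It is disjoint from $\Sigma$. It meets $\Omega$ exactly along the circle $s=\frac12$, orthogonally to $\partial\Omega$, and this circle generates $\pi_1(\Omega)$. Identify $\mathcal A$ with a collar of $\partial\D$ in the closed unit disk $\D\subset\R^2$, so that this circle becomes $\partial\D$.

The map $\Phi$ descends to a unit section $u$ of the flat $\R^{n+1}$-bundle over $\mathcal M_0$ with holonomy $\bar h$. If $D$ is the flat connection, the metric of $\mathcal M_0$ is $|Du|^2$. Since $\det\bar h=1$, the bundle is trivial over $\mathcal A$, and we write $D=d+\Theta$ there. Extend $\Theta$ to an $\mathfrak{so}(n+1)$-valued $1$-form on $\D$ whose curvature is supported in the interior of a closed concentric disk $\D'$ disjoint from $\mathcal A$.

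Near $\D'$, set $u(x)=\frac1{\sqrt2}(e^{i\lambda x_1},e^{i\lambda x_2},0,\dots,0)$. In the coordinates $\lambda x$, this map does not depend on $\lambda$, while $\Theta$ tends to zero with all its derivatives as $\lambda\to\infty$. So $Du$ has rank two near $\D'$ for large $\lambda$. Since $S^n$ is simply connected, $u$ extends as a unit section over the annulus between $\mathcal A$ and $\D'$. There $D$ is flat, so in local parallel frames $u$ is a map from a surface to $S^n$. As $n\ge4$, a generic extension is an immersion. Thus $Du$ has rank two on all of $\D$.

\emph{Step 3: the metric on the handle.} Let $\mathcal N\to\D$ be the bundle of vectors $w$ orthogonal to $u$ and to the image of $Du$. On its total space, put $\hat u(x,w)=(u(x)+w)/|u(x)+w|$. With the pulled-back connection, $\hat g=|D\hat u|^2$ is a Riemannian metric near the zero section.

Where $D$ is flat, $\hat g$ is locally a pull-back of the round metric, and has curvature $1$. Over $\mathcal A$, it is the metric of a tubular neighbourhood of $\mathcal A$ in $\mathcal M_0$. Over $\D'$, in the coordinates $\lambda x$, the $2$-jet of $\hat g$ along the zero section approaches uniformly the one obtained with $\Theta=0$, which has curvature $1$. Hence, given $\eta>0$, for large $\lambda$ the sectional curvatures of $\hat g$ lie in $[1-\eta,1+\eta]$ on a thin neighbourhood of $\D$.

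Glue this neighbourhood to a small neighbourhood of $\Omega$ in $\mathcal M_0$. In the resulting manifold, Sha's theorem attaches to $\Omega$ a $2$-handle with core $\D$, away from $\Sigma$, keeping the boundary strictly $3$-convex. The new domain is simply connected, and it coincides with $\Omega$ near $\Sigma$. If $(1-\eta)/(1+\eta)\ge\delta$, it is $\delta$-pinched after rescaling.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aminov} Yu.~A. Aminov. On the instability of a minimal surface in an $n$-dimensional Riemannian space of positive curvature. \emph{Mat. Sb.}, 100(142):400--419, 1976.

\bibitem{Bangert} V.~Bangert. Analytische Eigenschaften konvexer Funktionen auf Riemannschen Mannigfaltigkeiten. \emph{J. Reine Angew. Math.}, 307/308:309--324, 1979.

\bibitem{BE} S.~Brendle and M.~Eichmair. Proof of the Michael--Simon--Sobolev inequality using optimal transport. \emph{J. Reine Angew. Math.}, 804:1--10, 2023.

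\bibitem{CST} A.~de Carvalho, R.~Santos, and F.~Trinca. On the stability of free boundary minimal submanifolds in conformal domains. arXiv preprint, 2024.

\bibitem{Castillon} P.~Castillon. Submanifolds, isoperimetric inequalities and optimal transportation. \emph{J. Funct. Anal.}, 259:79--103, 2010.

\bibitem{ChangWang} S.-Y.~A. Chang and Y.~Wang. Some higher order isoperimetric inequalities via the method of optimal transport. arXiv:1305.3004, 2013.

\bibitem{Chen} H.~Chen. A conformal invariant and its application to the nonexistence of minimal submanifolds. arXiv:2310.09724, 2023.

\bibitem{CMS} D.~Cordero-Erausquin, R.~J. McCann, and M.~Schmuckenschl\"ager. A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb. \emph{Invent. Math.}, 146:219--257, 2001.

\bibitem{doCarmo} M.~P. do Carmo. \emph{Riemannian geometry}. Birkh\"auser, Boston, 1992.

\bibitem{FT} G.~Franz and F.~Trinca. On the stability of minimal submanifolds in conformal spheres. \emph{J. Geom. Anal.}, 33:335, 2023.

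\bibitem{GKR} K.~Grove, H.~Karcher, and E.~A. Ruh. Jacobi fields and Finsler metrics on compact Lie groups with an application to differentiable pinching problems. \emph{Math. Ann.}, 211:7--21, 1974.

\bibitem{Howard} R.~Howard. The nonexistence of stable submanifolds, varifolds, and harmonic maps in sufficiently pinched simply connected Riemannian manifolds. \emph{Michigan Math. J.}, 32:321--334, 1985.

\bibitem{HowardWei} R.~Howard and S.~W. Wei. On the existence and nonexistence of stable submanifolds and currents in positively curved manifolds and the topology of submanifolds in Euclidean spaces. \emph{Contemp. Math.}, 646:127--167, 2015.

\bibitem{HuWei} Z.-J. Hu and G.-X. Wei. On the nonexistence of stable minimal submanifolds and the Lawson--Simons conjecture. \emph{Colloq. Math.}, 96:213--223, 2003.

\bibitem{LS} H.~B. Lawson, Jr. and J.~Simons. On stable currents and their application to global problems in real and complex geometry. \emph{Ann. of Math. (2)}, 98:427--450, 1973.

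\bibitem{McCann} R.~J. McCann. Polar factorization of maps on Riemannian manifolds. \emph{Geom. Funct. Anal.}, 11:589--608, 2001.

\bibitem{MM} M.~J. Micallef and J.~D. Moore. Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes. \emph{Ann. of Math. (2)}, 127:199--227, 1988.

\bibitem{Okayasu} T.~Okayasu. Pinching and nonexistence of stable harmonic maps. \emph{T\^ohoku Math. J.}, 43:213--220, 1991.

\bibitem{Ruh} E.~A. Ruh. Curvature and differentiable structure on spheres. \emph{Comment. Math. Helv.}, 46:127--136, 1971.

\bibitem{Serre} D.~Serre. Divergence-free positive symmetric tensors and fluid dynamics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1209--1234, 2018.

\bibitem{Sha} J.-P. Sha. $p$-convex Riemannian manifolds. \emph{Invent. Math.}, 83:437--447, 1986.

\bibitem{ShenXu} Y.-B. Shen and H.-Q. Xu. On the nonexistence of stable minimal submanifolds in positively pinched Riemannian manifolds. In \emph{Geometry and topology of submanifolds, X}, pages 274--283. World Sci. Publ., 2000.

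\bibitem{Simons} J.~Simons. Minimal varieties in Riemannian manifolds. \emph{Ann. of Math. (2)}, 88:62--105, 1968.

\bibitem{Tsiamis} R.~Tsiamis. The sharp isoperimetric inequality for varifolds in codimension two. arXiv:2609.22447, 2026.

\bibitem{Wang} K.-H. Wang. Optimal transport approach to Michael--Simon--Sobolev inequalities in manifolds with intermediate Ricci curvature lower bounds. arXiv:2209.06796, 2022.

\end{thebibliography}
\end{document}
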